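\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\RR}{{\mathcal R}}
\newcommand{\VV}{{\mathcal V}}
\newcommand{\wt}{\widetilde}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Tr}{Tr}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remarks}[lemma]{Remarks}
\newtheorem{notations}[lemma]{Notations}
\numberwithin{equation}{section}

\begin{document}

\title[Stokes matrices and spectra of singularities]
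{Stokes matrices do not determine the spectrum of a singularity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Cecotti and Vafa claimed that the spectrum of a Landau-Ginzburg model
can be read off from its Stokes matrix. Balnojan and Hertling made
this a precise conjecture, also for function germs.
We show that no such recipe exists. One matrix can be a Stokes matrix
of arbitrarily many quasihomogeneous singularities with pairwise
different spectra. The reason is a stabilization theorem.
If two isolated hypersurface singularities $f$ and $f'$ have isomorphic
integral Seifert forms, then $f+y^d+z^d$ and $f'+y^d+z^d$ have the same
Stokes matrices for infinitely many $d$.
Applied to the recent counterexamples to Zariski's multiplicity
conjecture, it also gives singularities in $\C^6$ with the same
Coxeter-Dynkin diagrams and different multiplicities.
\end{abstract}

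\maketitle

\tableofcontents

\section{Introduction}\label{s1}

\noindent
In this paper a Stokes matrix is an upper triangular integer matrix
with ones on the diagonal. Two Stokes matrices $S$ and $S'$ of size $n$
can be compared in two ways. They are {\it congruent} if
$$S'=P^tSP\qquad\textup{for some }P\in GL(n,\Z).$$
They are {\it equivalent} if they lie in one orbit of the braid group
and the sign changes (definition \ref{t2.2}).
Equivalent matrices are congruent.

The distinguished bases of an isolated hypersurface singularity $f$
give one equivalence class of Stokes matrices. It carries the same
information as the set of Coxeter-Dynkin diagrams of $f$.
The congruence class of these matrices is the Seifert form.
The real Seifert form corresponds to the spectral pairs modulo $2$
(\cite{Ne95}, \cite[Theorem 4.4]{BH17a}).
Cecotti and Vafa \cite{CV93} claimed that, for Landau-Ginzburg models,
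a Stokes matrix determines the spectrum itself.
Balnojan and Hertling pointed out gaps in the argument and formulated
a conjecture which covers tame functions and function germs
\cite[Conjecture 1.9]{BH17b}. They verified the predicted formula for
the matrices which Orlik and Randell attach to the chain type
singularities.

We prove the following two statements.

\begin{itemize}
\item[(A)] (Theorem \ref{t7.1})
If $f$ and $f'$ have the same number of variables and isomorphic
integral Seifert forms, then $f+y^d+z^d$ and $f'+y^d+z^d$ have the same
Stokes matrices for infinitely many $d$.
\item[(B)] (Theorem \ref{t7.2})
For every $r$ there are $r$ quasihomogeneous singularities in the same
number of variables which have the same Stokes matrices and pairwise
different spectra.
\end{itemize}

By (A), Coxeter-Dynkin diagrams are stably no finer than Seifert forms.
By (B), the claim of Cecotti and Vafa is false, whatever recipe is used.
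The proof has four steps. Only the last one is about singularities.

Step 1 (sections \ref{s2} and \ref{s3}) views two congruent Stokes
matrices as two factorizations of one isometry into reflections.
Such factorizations become equivalent after adding pairs of equal
reflections, provided that an element in a central extension of the
orthogonal group is trivial. We show that this element has finite order.
The tools are theorems of Ebeling \cite{Eb84} and Borel \cite{Bo74}.
Stabilizing by central factors, and the invariant in a central
extension, are known ideas. They appear in the Conway-Parker theorem
(see \cite{FV91}) and in the work of Kulikov and Kharlamov \cite{KK03}
and of Auroux \cite{Au05}.

Step 2 (section \ref{s4}) deals with the fact that a basis cannot
contain a vector twice. Lifting the equivalence of step 1 to bases
leaves an error, which lies in a symplectic group.
We show that braids realize all of this group.
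The result is theorem \ref{t4.2}: a suitable extension of the lattice
absorbs the difference between the two bases.

Step 3 (section \ref{s5}) finds this extension inside a tensor product.
It uses that every Stokes matrix is a principal submatrix of a Stokes
matrix of $y^d+z^d$ for large $d$ (lemma \ref{t5.2}).
Ebeling \cite{Eb16} had shown that single entries can be arbitrary.
Theorem \ref{t5.4} is the algebraic form of (A).

Step 4 (sections \ref{s6} and \ref{s7}) is the application.
To get (B) from (A) one needs singularities with one Seifert form and
different spectra. Du Bois and Michel \cite{DM94} found plane curves of
different topological types with one Seifert form, but these have the
same spectrum. The counterexamples of OpenAI to Zariski's multiplicity
conjecture \cite{OA26a}\cite{OA26b} have one Seifert form and different
multiplicities, and those in \cite{OA26a} are quasihomogeneous.
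They are the closest earlier results, and they concern the Seifert form,
not the distinguished bases.
Section \ref{s6} takes its building blocks from \cite{OA26a}, but
replaces the computer calculation and the construction of an isometry
there by two counting arguments. So (A) and (B) do not depend on these
preprints. Only corollary \ref{t7.3}, on multiplicities, does.

\section{Exceptional bases and their mutations}\label{s2}

\noindent
This section fixes the language and collects three elementary formulas.

\begin{notations}\label{t2.1}
A lattice is a free $\Z$-module of finite rank.
An {\it even lattice} $(H,I)$ has a symmetric bilinear form $I$, possibly
degenerate, with $I(x,x)\in 2\Z$. A {\it root} is a vector $v$ with
$I(v,v)=2$. Its reflection is $s_v(x)=x-I(x,v)v$.
For a sequence $F=(v_1,\dots,v_n)$ of roots put
$s_F:=s_{v_1}\cdots s_{v_n}$.
The concatenation of $F$ and $F'$ is written $(F,F')$.

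A {\it bilinear lattice} $(\Lambda,L)$ has an arbitrary bilinear form
$L$ with values in $\Z$. It is an even lattice with
$I(x,y):=L(x,y)+L(y,x)$. The orthogonal sum of $e$ copies of $\Lambda$
is $\Lambda^e$. A basis $A$ of $\Lambda$ gives the basis $A^e$ of
$\Lambda^e$.
\end{notations}

\begin{definition}\label{t2.2}
(a) A {\it move} changes the sign of one entry in a sequence of roots,
or it replaces two adjacent entries $(u,v)$ by $(s_uv,u)$ or by
$(v,s_vu)$. Two sequences are {\it equivalent}, $F\sim F'$, if they
are connected by moves.

(b) A sequence $(e_1,\dots,e_n)$ in a bilinear lattice is
{\it exceptional} if $(L(e_i,e_j))$ is a Stokes matrix.
Two Stokes matrices are {\it equivalent} if they belong to equivalent
exceptional bases of one bilinear lattice.

(c) A Stokes matrix $S$, or an exceptional basis with this matrix, is
{\it arithmetically connected} if for every prime $p$ the graph with
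the edges $\{i,j\}$ for $S_{ij}\not\equiv 0\bmod p$ is connected.
\end{definition}

Moves preserve the span of $F$ and the product $s_F$. They map
exceptional sequences to exceptional sequences. They commute with every
homomorphism which respects $I$.

\begin{lemma}\label{t2.3}
Let $E$ be an exceptional basis of $(\Lambda,L)$.

(a) Every subsequence of $E$ is the initial part of an equivalent basis.

(b) Split $E$ into two subsequences $V$ and $Q$. For $v\in V$ let
$\hat v$ be the unique vector in $v+\Z Q$ with $L(Q,\hat v)=0$.
Then $E\sim(\hat V,Q)$. If $v$ precedes all of $Q$, then $\hat v=v$.
For $v<v'$ in $V$
\begin{equation}\label{2.1}
L(\hat v,\hat v')=\sum_{r\geq 0}(-1)^r
\sum_{v<q_1<\dots<q_r<v'}L(v,q_1)L(q_1,q_2)\cdots L(q_r,v').
\end{equation}
Here $<$ is the order in $E$, the $q_i$ are in $Q$, and the term with
$r=0$ is $L(v,v')$.

(c) Let $\iota:\Lambda\to H$ be a homomorphism to an even lattice which
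respects $I$. Then $s_{\iota(E)}(x)=x-\iota(y)$, where $y\in\Lambda$ is
defined by
\begin{equation}\label{2.2}
L(a,y)=I(\iota(a),x)\qquad\textup{for all }a\in\Lambda.
\end{equation}
Therefore $s_{\iota(E)}$ does not depend on $E$, and $s_E$ respects $L$.
If $I$ is unimodular on $\Lambda$, then $s_E-\id$ is an automorphism of
$\Lambda$.
\end{lemma}

{\bf Proof:}
(a) Push the other entries to the right with the moves
$(u,v)\mapsto(v,s_vu)$.

(b) Push the entries of $V$ to the left with the moves
$(q,v)\mapsto(s_qv,q)$. This changes $v$ by elements of $\Z Q$.
The result is exceptional, so it is $(\hat V,Q)$. If $L_Q$ is the Stokes
matrix of $Q$, then
$L(\hat v,\hat v')=L(v,v')-L(v,Q)L_Q^{-1}L(Q,v')$.
The geometric series for $L_Q^{-1}$ gives \eqref{2.1}.

(c) Use induction on the length of $E=(e_1,E')$. Let $y'\in\Z E'$ be the
vector for $E'$. Then $s_{\iota(E)}(x)=x-\iota(y)$ with
$$y=y'+\bigl(I(\iota(e_1),x)-L(e_1,y')\bigr)e_1,$$
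and this vector satisfies \eqref{2.2}. For $\iota=\id$ we get
$L(a,s_Ex)=-L(x,a)$ and $L(a,x-s_Ex)=I(a,x)$. The remaining claims
follow. \hfill$\Box$

\section{Sequences of roots in a large unimodular lattice}\label{s3}

\noindent
Here the form $L$ is forgotten for a moment, and a sequence of roots may
have repeated entries.

Let $H_k$ be the Milnor lattice of $x^2+y^3+z^{6k+1}$, where $I$ is
minus the intersection form. It is even and unimodular of signature
$(10k,2k)$. Thus $H_k\cong E_8^k\oplus U^{2k}$, where $U$ is the
hyperbolic plane, and $H_k^e\cong H_{ek}$.
Fix a distinguished basis $B$ of $H_k$, and call its last entry $v_0$.
Let $\Gamma_k$ be the group generated by the $s_b$ with $b\in B$.
We use two known facts about it.

\begin{theorem}\label{t3.1}
(a) \cite{Eb84} $\Gamma_k$ acts transitively on the set of all roots of
$H_k$. It is the subgroup of index $2$ in $O(H_k)$ which preserves the
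orientation of the maximal negative definite subspaces.

(b) \cite{Bo74} $H_2(\Gamma_k,\Q)=0$ for all sufficiently large $k$.
\end{theorem}

Part (b) is a case of Borel's theorem. In a range of degrees which grows
with the $\Q$-rank, here $2k$, the real cohomology of an arithmetic
group is given by the invariant forms on the symmetric space.
For $k\geq 2$ the symmetric space of $SO(10k,2k)$ is irreducible and not
hermitian, so it has no nonzero invariant $2$-form.

\begin{definition}\label{t3.2}
For an even lattice $H$, the group $G(H)$ has one generator $t_v$ for
each root $v$, and the relations
$$t_{-v}=t_v,\qquad t_v^2=1,\qquad t_ut_v=t_{s_uv}t_u.$$
For $F=(v_1,\dots,v_n)$ put $t_F:=t_{v_1}\cdots t_{v_n}$.
The kernel of the homomorphism $G(H)\to O(H)$, $t_v\mapsto s_v$, is
called $Z(H)$.
\end{definition}

Any $g\in G(H)$ satisfies $gt_vg^{-1}=t_{g(v)}$. So $Z(H)$ is central.

\begin{proposition}\label{t3.3}
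Let $A$ and $A'$ be exceptional bases of a bilinear lattice $\Lambda$.
There are $e,k\geq 1$ and an embedding $\Lambda^e\subset H_k$ which
respects $I$, such that $t_{A^e}=t_{A'^e}$ in $G(H_k)$.
\end{proposition}

{\bf Proof:}
Let $n$ be the rank of $\Lambda$. The map $x\mapsto(x,L(x,.))$ embeds
$(\Lambda,I)$ into $\Lambda\oplus\Hom(\Lambda,\Z)\cong U^n$, and so into
$H_j$ for any large $j$. By lemma \ref{t2.3} (c), $z:=t_A^{-1}t_{A'}$
lies in $Z(H_j)$. The central extension $G(H_j)\to\Gamma_j$ gives an
exact sequence
$$H_2(\Gamma_j,\Z)\to Z(H_j)\to G(H_j)^{ab}.$$
The left group is a torsion group by theorem \ref{t3.1} (b). So is the
right group, as $G(H_j)$ is generated by involutions.
Therefore $z^e=1$ for some $e\geq 1$.

Put $k:=(e+1)j$ and identify $H_k$ with $H_j^{e+1}$.
Let $\iota_1,\dots,\iota_e$ be the inclusions of the first $e$ summands.
They embed $\Lambda^e$, and the elements $\iota_i(z)$ lie in $Z(H_k)$.
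A permutation of these summands carries $\iota_1$ to $\iota_i$.
If necessary, compose it with the reflection in a vector of square $-2$
in the last summand. Then it lies in $\Gamma_k$, by theorem
\ref{t3.1} (a). So the central elements $\iota_i(z)$ are conjugate,
hence equal. We obtain
$t_{A'^e}=t_{A^e}\cdot\iota_1(z)^e=t_{A^e}$. \hfill$\Box$

\bigskip
A {\it pair} is a sequence $(v,v)$. For any root $u$
\begin{equation}\label{3.1}
(u,v,v)\sim(v,v,u),\qquad
(u,v,v)\sim(s_uv,s_uv,u)\sim(u,s_uv,s_uv).
\end{equation}
So a pair can be shifted to any place, and the reflection in any other
entry can be applied to it, while the other entries stay unchanged.
Write $v_0^{2l}$ for $l$ pairs $(v_0,v_0)$.

\begin{lemma}\label{t3.4}
Let $F,F',D$ be sequences of roots in $H_k$. Suppose that $F$ and $F'$
have the same length and that $t_F=t_{F'}$. Then for all large $l$
$$(F,D,B,v_0^{2l})\sim(F',D,B,v_0^{2l}).$$
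\end{lemma}

{\bf Proof:}
The relations in definition \ref{t3.2} also present $G(H_k)$ as a monoid.
So one gets from $F$ to $F'$ by finitely many moves, insertions of pairs
and deletions of pairs. Let $P$ consist of the inserted pairs and $P'$ of
the deleted pairs. They have the same length. Since pairs can be shifted,
$(F,P)\sim(F',P')$. In the presence of $B$, any pair can be turned into
any other pair, by \eqref{3.1} and theorem \ref{t3.1} (a).
Turn some of the pairs in $v_0^{2l}$ into $P$, replace $(F,P)$ by
$(F',P')$, and turn the pairs in $P'$ into $(v_0,v_0)$. \hfill$\Box$

\section{Lifting the equivalence to bases}\label{s4}

\noindent
Every sequence $X=(x_1,\dots,x_n)$ of roots in an even lattice $H$ is
the image of an exceptional basis. Take a lattice $\wt\Lambda$ with
basis $E=(e_1,\dots,e_n)$, and define $L$ by the Stokes matrix with
\begin{equation}\label{4.1}
L(e_i,e_j)=I(x_i,x_j)\qquad\textup{for }i<j.
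\end{equation}
Then $\pi:\wt\Lambda\to H$, $e_i\mapsto x_i$, respects $I$.
We call $(\wt\Lambda,E,\pi)$ the {\it lift} of $X$.
Any exceptional basis of $\wt\Lambda$ and its image satisfy \eqref{4.1}.
So two exceptional bases with the same image differ by an automorphism
$\gamma$ of $(\wt\Lambda,L)$ with $\pi\gamma=\pi$.
The next proposition says that in our situation they are equivalent.

\begin{proposition}\label{t4.1}
Let $X=(D,B,v_0^{2l})$ be a sequence of roots in $H_k$ with $s_D=\id$
and $l\geq 1$. Let $(\wt\Lambda,E,\pi)$ be its lift. Then
$\gamma(E)\sim E$ for every automorphism $\gamma$ of $(\wt\Lambda,L)$
with $\pi\gamma=\pi$.
\end{proposition}

{\bf Proof:}
Let $\mathcal G$ be the group of all such $\gamma$. Those with
$\gamma(E)\sim E$ form a subgroup $R$. It does not change if $E$ is
replaced by an equivalent basis. We have to show $R=\mathcal G$.

\medskip
{\it Part 1. The group $\mathcal G$ is symplectic.}
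The lattice $K:=\ker\pi$ lies in the radical of $I$. So every reflection
fixes $K$ pointwise, and $L(x,y)=-L(y,x)$ for $x\in K$ and all $y$.
The automorphism $c:=s_E$ induces $s_X=s_B$ on $\wt\Lambda/K=H_k$.
By lemma \ref{t2.3} (c), applied to the lift of $B$, the map $s_B-\id$
is an automorphism of $H_k$. Therefore
$$\wt\Lambda=K\oplus(c-\id)\wt\Lambda.$$
The two summands are $L$-orthogonal, because $c$ respects $L$ and fixes
$K$. Hence $L$ is unimodular and alternating on $K$.
An element of $\mathcal G$ commutes with $c$, as $c$ depends only on $L$.
It is the identity on the second summand, on which $\pi$ is injective.
Thus $\mathcal G=Sp(K)$.

For $x\in K$ let $\tau_x\in\mathcal G$ be the transvection
$\tau_x(y)=y+L(y,x)x$. The set
$\RR:=\{x\in K\,|\,\tau_x\in R\}$ is invariant under $R$.

\medskip
{\it Part 2. Adjacent entries with the same image.}
Let $p,p'$ be adjacent entries of a basis equivalent to $E$, with
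$\pi(p)=\pi(p')$. Then $x:=p-p'$ lies in $\RR$.
Indeed, $L(p,p')=2$ gives $L(p,x)=L(p',x)=-1$, and \eqref{4.1} gives
$L(y,x)=0$ for all other entries $y$. So $\tau_x^{-1}$ replaces $(p,p')$
by $(2p-p',p)=(-s_pp',p)$ and fixes the other entries.

Write $E=(y_1,\dots,y_m,p_1,p_2)$. The last three entries have the image
$v_0$. Put
$$a_1:=y_m-p_1,\qquad b_1:=p_1-p_2,\qquad
\Lambda':=\bigoplus_{i=1}^m\Z y_i,\qquad K':=K\cap\Lambda'.$$
Then $a_1,b_1\in\RR$ and $L(a_1,b_1)=1$. Moreover
\begin{equation}\label{4.2}
\{x\in K\,|\,L(x,b_1)=1\}=a_1+K'+\Z b_1.
\end{equation}

\medskip
{\it Part 3. Let $\Gamma'$ be generated by $s_{y_1},\dots,s_{y_m}$.
Every $\kappa\in K'$ has the form $w(p_1)-p_1$ with $w\in\Gamma'$.}
The $\kappa$ of this form are a subgroup, because $\Gamma'$ fixes $K$.
The entries over $B$ span a sublattice $\wt H\subset\Lambda'$ which $\pi$
maps isomorphically to $H_k$. So $\Lambda'=\wt H\oplus K'$.
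Write $y_i=\wt y_i+\kappa_i$ accordingly. The $\kappa_i$ generate $K'$.

Let $\wt\Gamma\subset\Gamma'$ be generated by the reflections in the
entries over $B$. By theorem \ref{t3.1} (a), $s_{\wt y_i}\in\wt\Gamma$.
Some two roots of $H_k$ have product $1$. So by the same theorem there
is $g\in\wt\Gamma$ with $I(g(p_1),y_i)=1$. Now
$$s_{y_i}s_{\wt y_i}(x)=x+I(x,y_i)\kappa_i,$$
and $w:=g^{-1}s_{y_i}s_{\wt y_i}g$ satisfies $w(p_1)=p_1+\kappa_i$.

\medskip
{\it Part 4. The set \eqref{4.2} lies in $\RR$.}
Take $\kappa=w(p_1)-p_1$ as in part 3. In the even lattice
$\wt\Lambda/\Z b_1$ the entries $p_1,p_2$ form a pair.
Use \eqref{3.1} to apply $w$ to this pair, and carry out the same moves
in $\wt\Lambda$. The two entries of the pair are only ever changed by a
common reflection, so their difference remains $b_1$. We get
$$E\sim(y_1',\dots,y_m',q,q-b_1),\qquad
y_i'\equiv y_i,\quad q\equiv p_1+\kappa\mod\Z b_1.$$
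The adjacent entries $y_m'$ and $q$ have the same image. By part 2,
$\RR$ contains $a_1-\kappa+nb_1$ for some $n\in\Z$.
Applying powers of $\tau_{b_1}$ gives all $n$.

\medskip
{\it Part 5. Conclusion.}
Complete $a_1,b_1$ to a symplectic basis $a_1,b_1,a_2,b_2,\dots$ of $K$.
Let $y$ be a primitive vector in the orthogonal complement of
$\Z a_1+\Z b_1$ in $K$. Choose $y'$ in this complement with $L(y',y)=1$.
By part 4, $x:=a_1+y'+y$ and $x':=a_1+y'$ lie in $\RR$.
So does $\tau_{x'}(x)=x-x'=y$. Also $a_1-a_2\in\RR$ by part 4.
Thus $\RR$ contains all $a_i$, all $b_i$ and all $a_i-a_{i+1}$.
Their transvections generate $Sp(K)$. They are the images of
Lickorish's Dehn twists, see \cite[ch. 4 and 6]{FM12}. \hfill$\Box$

\begin{theorem}\label{t4.2}
Let $A$ and $A'$ be exceptional bases of a bilinear lattice $\Lambda$.
There are a number $e\geq 1$, a bilinear lattice
$\wt\Lambda\supset\Lambda^e$ and a sequence $C$ in it such that
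$(A^e,C)$ and $(A'^e,C)$ are equivalent exceptional bases of
$\wt\Lambda$.
\end{theorem}

{\bf Proof:}
Choose $\Lambda^e\subset H_k$ as in proposition \ref{t3.3}.
Let $F$ and $F'$ be $A^e$ and $A'^e$, seen as sequences in $H_k$.
Let $D$ be $F$ in reverse order. Then $s_{(F',D)}=\id$.
Lemma \ref{t3.4} gives $l\geq 1$ with
$$X:=(F,D,B,v_0^{2l})\sim(F',D,B,v_0^{2l})=:X'.$$
Let $(\wt\Lambda,E,\pi)$ be the lift of $X$. By \eqref{4.1}, the entries
over $F$ span a copy of $(\Lambda^e,L)$. So we can write $E=(A^e,C)$.
Then $E':=(A'^e,C)$ is an exceptional basis with image $X'$.

The moves from $X$ to $X'$ turn $E$ into an exceptional basis $E''$ with
image $X'$. So $E''=\gamma(E')$ for an automorphism $\gamma$ with
$\pi\gamma=\pi$. As $(\wt\Lambda,E',\pi)$ is the lift of $X'$,
proposition \ref{t4.1} gives $E''\sim E'$. \hfill$\Box$

\section{Tensor products}\label{s5}

\noindent
Let $(\Lambda,L)$ and $(W,T)$ be bilinear lattices. Equip
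$\Lambda\otimes W$ with the form $L\otimes T$.
An exceptional basis $\delta=(\delta_1,\dots,\delta_m)$ of $W$ and
exceptional bases $X_1,\dots,X_m$ of $\Lambda$ give the exceptional basis
$$(X_1\otimes\delta_1,\dots,X_m\otimes\delta_m)$$
of $\Lambda\otimes W$. We call it a {\it mixed basis over $\delta$} with
the {\it labels} $X_i$. The plan is to change the labels from $A$ to
$A'$, always $e$ at a time. The other blocks will supply the sequence
$C$ of theorem \ref{t4.2}.

\begin{lemma}\label{t5.1}
(a) If $\delta\sim\delta'$, then any mixed basis over $\delta$ is
equivalent to a mixed basis over $\delta'$ with the same labels in some
order.

(b) If $i<j$ and $T(\delta_i,\delta_j)=1$, then exchanging the labels
$X_i$ and $X_j$ gives an equivalent mixed basis over $\delta$.
\end{lemma}

{\bf Proof:}
(a) Lemma \ref{t2.3} (b) gives
$$(X_1\otimes\delta_1,X_2\otimes\delta_2)\sim
(X_2\otimes s_{\delta_1}\delta_2,X_1\otimes\delta_1).$$

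(b) Push the vectors between $\delta_i$ and $\delta_j$ to the right of
$\delta_j$. Three moves of the kind in (a) turn $(\delta_i,\delta_j)$
into $(-\delta_i,\delta_j)$ and exchange the labels.
Correct the sign and push the other vectors back. \hfill$\Box$

\bigskip
Let $J_N$ be the Stokes matrix of size $N$ in which all entries above
the diagonal are $1$. Let $(W_N,T)$ be the lattice with the Stokes
matrix $J_N\otimes J_N$. Its standard basis $\delta$ is indexed by
$\{1,\dots,N\}^2$ in lexicographic order. One has
$T(\delta_a,\delta_b)=1$ if $a\leq b$ in the product order, and
$T(\delta_a,\delta_b)=0$ otherwise.

\begin{lemma}\label{t5.2}
Let $T_0$ be any Stokes matrix. For all large $N$, the standard basis of
$W_N$ is equivalent to a basis whose initial part has the Stokes matrix
$T_0$.
\end{lemma}

{\bf Proof:}
Every finite subset of $\R^2$ with the product order embeds into
$\{1,\dots,N\}^2$ for large $N$. So by lemma \ref{t2.3} (a) we may start
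with any such subset.

For a finite partially ordered set $Q$ put
$$\chi(Q):=\sum_{r\geq 1}(-1)^{r-1}\cdot
\#\{q_1<\dots<q_r\textup{ in }Q\}.$$
An antichain with $a\geq 0$ elements has $\chi=a$. If it lies below an
antichain with two elements, the union has $\chi=2-a$.
So every integer is the $\chi$ of a finite subset of any given open
square in $\R^2$.

Let $m$ be the size of $T_0$, and let $V$ consist of the points $(i,i)$
for $1\leq i\leq m$. For $i<j$ choose a finite set $Q_{ij}$ very close
to the point
$$(i+\theta,\ j-\theta)\qquad\textup{with }\theta=\frac{1}{2(j-i)}.$$
Its elements lie above $(l,l)$ exactly for $l\leq i$, and below $(l,l)$
exactly for $l\geq j$. Let $Q'_{ij}$ be the union of the $Q_{i'j'}$ with
$[i',j']\subsetneq[i,j]$. Its elements have larger first and smaller
second coordinates than those of $Q_{ij}$, so they are incomparable with
them.

Apply lemma \ref{t2.3} (b) to $V$ and the union $Q$ of all $Q_{ij}$.
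By \eqref{2.1}, the entry $(i,j)$ of the Stokes matrix of $\hat V$ is
$1-\chi(Q_{ij})-\chi(Q'_{ij})$. By induction on $j-i$ we can choose
$Q_{ij}$ so that this is the entry of $T_0$. \hfill$\Box$

\begin{lemma}\label{t5.3}
Let $Y=(y_1,\dots,y_n)$ be an arithmetically connected exceptional basis
of $\Lambda$. Let $\wt\Lambda\supset\Lambda^e$ be a bilinear lattice
with an exceptional basis $(Y^e,C)$. Then there is a Stokes matrix $T_Y$
of some size $e+m_Y$ with the following property.

Let $(\delta_1,\dots,\delta_e,\varepsilon_1,\dots,\varepsilon_{m_Y})$ be
an exceptional sequence in a bilinear lattice $W$ with the Stokes matrix
$T_Y$. Then
$$(Y\otimes\varepsilon_1,\dots,Y\otimes\varepsilon_{m_Y})\sim(C',D)$$
for some sequences $C'$ and $D$, such that the following map
$\wt\Lambda\to\Lambda\otimes W$ respects the bilinear forms. It sends
$x$ in the $j$-th summand of $\Lambda^e$ to $x\otimes\delta_j$, and it
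sends $C$ to $C'$.
\end{lemma}

{\bf Proof:}
Call a vector of $\Lambda$ {\it admissible} if it is an entry of a basis
equivalent to $Y$. A {\it path} is a sequence $\beta=(b_0,\dots,b_l)$ of
admissible vectors with $l\geq 1$ and $b_l=y_1$.
It has a weight and gives a linear form,
$$\operatorname{wt}(\beta):=\prod_{s=1}^lL(b_{s-1},b_s),\qquad
\varphi_\beta:=\operatorname{wt}(\beta)\cdot L(.,b_0).$$

We claim that the $\varphi_\beta$ generate $\Hom(\Lambda,\Z)$.
Let $i<j$ and $\sigma:=L(y_i,y_j)$. One can step from $y_i$ to $y_j$ with
weight $\sigma$. The vector $b:=y_i-\sigma y_j$ is admissible by lemma
\ref{t2.3} (a), and $L(y_j,b)=-\sigma$ and $L(b,y_i)=1$.
So one can go back from $y_j$ to $y_i$ with weight $-\sigma$.
As $Y$ is arithmetically connected, the weights of the paths which start
at $y_i$ have no common prime divisor. So $L(.,y_i)$ is an integer
combination of the $\varphi_\beta$. The forms $L(.,y_i)$ are a basis of
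$\Hom(\Lambda,\Z)$, and the claim follows.

Let $C=(c_1,\dots,c_q)$. For each $i$ and $j$, write the restriction of
$L(.,c_i)$ to the $j$-th summand of $\Lambda^e$ as a finite sum of terms
$\nu\cdot\varphi_\beta$ with $\nu\in\Z$.
We describe $T_Y$ by naming its vectors. First come
$\delta_1,\dots,\delta_e$. Then each term $(i,j,\nu,\beta)$ contributes
its own vectors $\zeta_0,\dots,\zeta_{l-1}$. Last come
$\eta_1,\dots,\eta_q$. The entries above the diagonal are
\begin{gather*}
T(\delta_j,\zeta_0)=(-1)^l\nu,\qquad
T(\zeta_{s-1},\zeta_s)=1,\qquad T(\zeta_{l-1},\eta_i)=1,\\
T(\eta_i,\eta_{i'})=L(c_i,c_{i'})\quad\textup{for }i<i',
\end{gather*}
and all others are $0$.

Replace each block $Y\otimes\zeta_s$ by an equivalent block which
contains $b_s\otimes\zeta_s$. Let $Q$ consist of these vectors
$b_s\otimes\zeta_s$, and let $V$ consist of the vectors
$y_1\otimes\eta_i$. By lemma \ref{t2.3} (a) and (b) we reach a sequence
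which starts with $C':=\hat V$.
Now use \eqref{2.1}, with the blocks $Y\otimes\delta_j$ placed in front.
It gives $L(c_i',c_{i'}')=L(c_i,c_{i'})$ and
$$L(x\otimes\delta_j,c_i')=\sum\nu\cdot\varphi_\beta(x),$$
where the sum is over the terms which belong to $i$ and $j$.
In the opposite order these products vanish. \hfill$\Box$

\begin{theorem}\label{t5.4}
Let $S$ and $S'$ be congruent and arithmetically connected Stokes
matrices. Then there is a number $e\geq 1$ such that
$$J_N\otimes J_N\otimes S\qquad\textup{and}\qquad
J_N\otimes J_N\otimes S'$$
are equivalent for all sufficiently large $N$ with $e\,|\,N^2$.
\end{theorem}

{\bf Proof:}
$S$ and $S'$ belong to two exceptional bases $A$ and $A'$ of one
bilinear lattice $\Lambda$. Choose $e$, $\wt\Lambda$ and $C$ by theorem
\ref{t4.2}. Lemma \ref{t5.3} gives matrices $T_A$ and $T_{A'}$.
Let $N$ be so large that lemma \ref{t5.2} applies to both and that
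$m:=N^2\geq e+m_A+m_{A'}$.

Consider the mixed bases of $\Lambda\otimes W_N$ which have $j$ labels
$A'$ and $m-j$ labels $A$, over all bases equivalent to the standard
basis $\delta$. We have $T(\delta_{(1,1)},\delta_a)=1$ for all $a$.
So by lemma \ref{t5.1} all these mixed bases lie in one equivalence
class $\Omega_j$. We have to show $\Omega_0=\Omega_m$. As $e$ divides
$m$, it is enough to show $\Omega_j=\Omega_{j+e}$ for $j\leq m-e$.

If $m-j\geq e+m_A$, put $Y:=A$. Otherwise $j\geq m_{A'}$, and we put
$Y:=A'$. In both cases $\Omega_j$ contains a mixed basis which starts
with
$$(A\otimes\delta_1',\dots,A\otimes\delta_e',\,
Y\otimes\varepsilon_1,\dots,Y\otimes\varepsilon_{m_Y}),$$
where $(\delta_1',\dots,\delta_e',\varepsilon_1,\dots,\varepsilon_{m_Y})$
has the Stokes matrix $T_Y$.
Turn the blocks with label $Y$ into $(C',D)$ by lemma \ref{t5.3}.
Theorem \ref{t4.2} allows us to replace the first $e$ labels by $A'$,
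while $C'$ stays unchanged. Then turn $(C',D)$ back.
The result lies in $\Omega_{j+e}$. \hfill$\Box$

\section{Many spectra with one Seifert form}\label{s6}

\noindent
This section is independent of the previous ones. It provides the
singularities to which theorem \ref{t5.4} will be applied.
The following ingredients come from \cite{OA26a}: chain polynomials
whose weights have a power of $3$ as denominator, a cubic summand which
kills some Fourier coefficients of the spectrum, and the use of
\cite{HM22} and of strong approximation. We begin with a finiteness
statement in which the bound does not depend on the rank.

\begin{lemma}\label{t6.1}
Let $h=3^k$. There is a number $c(h)$ with the following property.
Let $\VV$ be a set of triples $(\Lambda,\omega,M)$, where $\omega$ is a
unimodular alternating form on the lattice $\Lambda$ and $M$ is an
isometry with $M^h=\id$. Suppose:
\begin{itemize}
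\item[(i)] All triples in $\VV$ are isomorphic over $\R$. On each
nonzero eigenspace of $M$ with eigenvalue $\neq 1$, the hermitian form
$i\omega(a,\overline b)$ is indefinite.
\item[(ii)] As $\Z[t]$-modules, with $t=M$, all $\Lambda$ are isomorphic
to one direct sum of modules $\Z[t]/(p_j)$ with $p_j\,|\,t^h-1$.
\end{itemize}
Then $\VV$ contains at most $c(h)$ isomorphism classes.
\end{lemma}

{\bf Proof:}
First we bound the number of genera. Let $p\neq 3$ be a prime.
Then $\Z_p[t]/(t^h-1)$ is a product of unramified discrete valuation
rings. So $\Lambda\otimes\Z_p$ is an orthogonal sum of a symplectic
lattice, of pairs of dual modules, and of unimodular hermitian lattices
for unramified quadratic extensions. The latter have orthonormal bases
\cite{Ja62}. Each piece is determined by its rank, so all triples in
$\VV$ are isomorphic over $\Z_p$.

Now let $\Lambda_3:=\Lambda\otimes\Z_3$ and
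$R:=\End_{\Z_3[t]}(\Lambda_3)$. The rings $\Z_3[t]/(p_j)$ are local with
residue field $\F_3$. So $R/\rad R$ is a product of at most $2^{k+1}$
matrix algebras over $\F_3$. One of the forms $\omega$ gives an
involution $*$ on $R$. The other forms correspond to units $u=u^*$, and
isomorphism corresponds to $u\mapsto g^*ug$.
If $u\equiv u'$ modulo $\rad R$, then the binomial series
$g:=(u^{-1}u')^{1/2}$ converges and satisfies $g^*ug=u'$.
So the class of $u$ is determined modulo $\rad R$. There each matrix
algebra allows at most two classes. Hence the number of genera in $\VV$
is bounded in terms of $h$.

Next we bound the number of classes in one genus. Write
$\Lambda\otimes\Q=\bigoplus_{m|h}V_m$, where $M$ has on $V_m$ the
eigenvalues of order $m$. By (i) and the Hasse principle for hermitian
forms \cite[ch. 10]{Sch85}, the members of the genus are isomorphic over
$\Q$. So their classes inject into
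$\mathbf G(\Q)\backslash\mathbf G(\A_f)/\mathcal K$. Here $\mathbf G$ is
the product of $Sp(V_1)$ and the unitary groups of the nonzero $V_m$
with $m>1$, and $\mathcal K$ is the stabilizer of $\Lambda$.
By (i), the derived group of $\mathbf G$ satisfies strong approximation
\cite[Theorem 7.12]{PR94}. Therefore the determinant injects the double
cosets into
$$\mathbf T(\Q)\backslash\mathbf T(\A_f)/\det\mathcal K,$$
where $\mathbf T$ is the product of the norm one tori of the fields
$\Q(e^{2\pi i/m})$ which occur. Tori have finite class numbers
\cite[Theorem 5.1]{PR94}. So it suffices to find in $\det\mathcal K$ an
open subgroup which depends only on $h$ and $\mathbf T$.

At $p\neq 3$ the description above shows that $\det\mathcal K$ contains
$\mathbf T(\Z_p)$. At $p=3$ fix $m>1$ with $V_m\neq 0$, and let $\zeta$
be the action of $t$ on $V_m$. Write $\omega=\Tr\circ\Psi$ on
$V_m\otimes\Q_3$ with $\Psi$ skew-hermitian over $\Q_3(\zeta)$.
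Let $\mathfrak d$ be the inverse different of $\Z_3[\zeta]$.
Let $\Lambda_m$ be the intersection of $\Lambda_3$ with
$V_m\otimes\Q_3$. Its dual is the projection $\pr(\Lambda_3)$, so
$\Psi(\pr(\Lambda_3),\Lambda_m)=\mathfrak d$. Also
$h\cdot\pr(\Lambda_3)\subset\Lambda_m$. By polarization, some
$x\in\Lambda_m$ satisfies
$$\Psi(x,x)\cdot\Z_3[\zeta]\supset(\zeta-\zeta^{-1})h\mathfrak d
\supset h^2\mathfrak d.$$
For $u\in\Z_3[\zeta]$ with $u\overline u=1$ and $u\equiv 1\bmod h^2$,
the map
$$y\mapsto y+(u-1)\frac{\Psi(\pr y,x)}{\Psi(x,x)}\,x$$
is an automorphism of $(\Lambda_3,\omega,M)$. It has determinant $u$ on
$V_m$, and it is the identity on the other summands. \hfill$\Box$

\bigskip
Let $f$ be a quasihomogeneous singularity of degree $1$ with weights
$w_1,\dots,w_n\in(0,\frac12)$. Shift its spectral numbers so that they
are symmetric around $0$, and call them $\beta_1,\dots,\beta_\mu$.
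Then \cite{St77}
\begin{equation}\label{6.1}
\Phi_f(\theta):=\sum_{j=1}^\mu e^{\pi i\theta\beta_j}
=\prod_{i=1}^n\frac{\sin(\pi\theta(1-w_i)/2)}{\sin(\pi\theta w_i/2)}.
\end{equation}
So $\Phi$ is multiplicative for sums in disjoint variables. All sums of
singularities below are of this kind.
The spectrum determines the weights: up to a power of $t$, the sum
$\sum t^{\beta_j}$ is $\prod(1-t^{1-w_i})/(1-t^{w_i})$, and
$w_i<\frac12<1-w_j$ excludes cancellation.
By Fourier inversion, the values $\Phi_f(j)$ for $j\in\Z$ determine the
$\beta_j$ modulo $2$.

\begin{theorem}\label{t6.2}
For every $r$ there are $r$ quasihomogeneous singularities in the same
number of variables, with all weights in $(0,\frac12)$, which have
isomorphic integral Seifert forms and pairwise different spectra.
\end{theorem}

{\bf Proof:}
Let $h=3^k$. For each integer $a$ with $0<a<h/2$ define a chain type
singularity $f_a$ whose first variable has the weight $a/h$.
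If $a|h$, put $f_a:=x^{h/a}$. Otherwise write $h=qa+a'$ with $0<a'<a$
and put $f_a:=x^qx'+f_{a'}$, where $x'$ is the first variable of
$f_{a'}$. The other weights of $f_a$ are smaller than $a/h$.
For a vector $\mathbf n=(n_a)$ of nonnegative integers let
$f_{\mathbf n}$ be the sum with $n_a$ copies of $f_a$.
Its weights, and thus its spectrum, determine $\mathbf n$.

\medskip
{\it Part 1. A relation.}
At $\theta=2l$ the factor of a weight $w$ in \eqref{6.1} is $\pm 1$ if
$lw\notin\Z$, and it is $\pm(1-w)/w$ if $lw\in\Z$.
So $\Phi_{f_a}(2l)^2$ depends only on $\gcd(l,h)=3^s$. It is a nonzero
rational number in which only primes $<3^s$ occur.

At $\theta=1$ the factor is $\cot(\pi w/2)$. Its square is
$-\bigl((1+\zeta)/(1-\zeta)\bigr)^{\pm 2}$ for an $h$-th root of unity
$\zeta\neq 1$. So $\Phi_{f_a}(1)^2$ is a unit of
$\Z[e^{2\pi i/h},\frac13]$. The unit group of this ring has rank $h/3$.

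Consider the homomorphism on $\Z^{(h-1)/2}$ which sends the $a$-th basis
vector to the number of variables of $f_a$, to $\Phi_{f_a}(1)^2$, and to
the $\Phi_{f_a}(2\cdot 3^s)^2$ for $0\leq s\leq k$. Its image has rank at
most
$$1+\frac h3+\sum_{s=0}^k\#\{\textup{primes}<3^s\}=\frac h3+o(h).$$
Fix $k$ so large that this is less than $(h-1)/2$. Write twice a nonzero
element of the kernel as $\mathbf n-\mathbf n'$ with nonnegative
$\mathbf n$ and $\mathbf n'$. Then $f_{\mathbf n}$ and $f_{\mathbf n'}$
have the same number of variables, and
\begin{equation}\label{6.2}
\Phi_{f_{\mathbf n}}(j)=\Phi_{f_{\mathbf n'}}(j)
\end{equation}
for $j=1$ and for all even $j$. All $\beta_j$ lie in $\frac1{2h}\Z$.
So the Galois group of $\Q(e^{2\pi i/4h})$ carries \eqref{6.2} from
$j=1$ to all $j$ prime to $6$. The remaining $j$ are the odd multiples
of $3$. For them $\Phi_{x^3}(j)=2\cos(\pi j/6)=0$.

\medskip
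{\it Part 2. The pigeonhole principle.}
For a large $N$ and $0\leq i\leq N$ put
$$F_i:=f_{i\mathbf n+(N-i)\mathbf n'}+u_1^h+\dots+u_N^h+g.$$
Here $g$ is a sum of one or two cubes, chosen so that the number of
variables is odd. The $F_i$ have pairwise different spectra.
By part 1 their spectra agree modulo $2$.
Their monodromies $M$ satisfy $M^h=\id$. So their real Seifert forms are
isomorphic (\cite{Ne95}, \cite[Theorem 4.4 (b) and Remarks 6.2]{BH17a}).

The $F_i$ are sums of chain type singularities. For these, Hertling and
Mase proved Orlik's conjecture \cite[Theorem 1.3]{HM22}: the Milnor
lattice is the $\Z[t]$-module $\bigoplus_j\Z[t]/(p_j)$, where $p_j$ is
the product of the cyclotomic polynomials which divide the
characteristic polynomial of $M$ at least $j$ times.

As the number of variables is odd, the Seifert form satisfies
$L(Ma,b)=-L(b,a)$. Therefore $\omega(a,b):=L(M^{(h+1)/2}a,b)$ is
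unimodular, alternating and $M$-invariant. The data $L$ and $(\omega,M)$
determine each other.

The shifted spectral numbers of $F_i$ lie in $\frac12+\frac1h\Z$.
A class $\beta$ modulo $2$ in this set occurs with the multiplicity
$$\frac1{2h}\sum_{j=0}^{2h-1}\Phi_{F_i}(j)e^{-\pi ij\beta}.$$
The term with $j=0$ is the Milnor number $\mu$. For $0<j<2h$ we have
$|\Phi_{u^h}(j)|<h-1$, and
$|\Phi_{F_i}(j)|/\mu\leq(|\Phi_{u^h}(j)|/(h-1))^N$ tends to $0$.
So for large $N$ every class occurs. The classes $\beta$ and $\beta+1$
give opposite signs of the hermitian form on one eigenspace
\cite[Remark 4.5]{BH17a}. Hence all these forms are indefinite.

Now lemma \ref{t6.1} applies. The $N+1$ Seifert forms fall into at most
$c(h)$ isomorphism classes. For $N\geq r\cdot c(h)$, one class contains
$r$ of them. \hfill$\Box$

\section{Stokes matrices of singularities}\label{s7}

\noindent
Let $f:(\C^{m+1},0)\to(\C,0)$ have an isolated singularity.
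We use the following classical facts \cite[I.2 and I.3]{AGV88}\cite{Eb19}.

\begin{itemize}
\item[(1)] In a distinguished basis the Seifert form has the matrix
$\pm S^t$, where $S$ is a Stokes matrix and the sign depends only on $m$.
These matrices $S$ are the {\it Stokes matrices of $f$}. They form one
equivalence class, and they do not change if squares are added to $f$.
\item[(2)] (Gabrielov) If $S$ is a Stokes matrix of $f$ and $T$ is one of
$g$, then $T\otimes S$ is one of $g+f$.
\item[(3)] $J_{d-1}$ is a Stokes matrix of $y^d$.
\item[(4)] (Gabrielov, Lazzeri) The monodromy group permutes the
vanishing cycles transitively, up to signs.
\end{itemize}

\begin{theorem}\label{t7.1}
Let $f$ and $f'$ be isolated hypersurface singularities in the same
number of variables with isomorphic integral Seifert forms.
Then there is a number $e\geq 1$ such that
$$f+y^d+z^d\qquad\textup{and}\qquad f'+y^d+z^d$$
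have the same Stokes matrices for all sufficiently large
$d\equiv 1\bmod e$.
\end{theorem}

{\bf Proof:}
By (1), Stokes matrices $S$ of $f$ and $S'$ of $f'$ are congruent.
They are arithmetically connected. Otherwise, for some prime $p$, a
nonempty proper part of a distinguished basis would span modulo $p$ a
subspace which is invariant under the monodromy group.
This contradicts (4). By (2) and (3), the two matrices in theorem
\ref{t5.4} with $N=d-1$ are Stokes matrices of the two sums.
They are equivalent, and (1) finishes the proof. \hfill$\Box$

\begin{theorem}\label{t7.2}
For every $r$ there are $r$ quasihomogeneous singularities in the same
number of variables which have the same Stokes matrices and pairwise
different spectra.
\end{theorem}

{\bf Proof:}
Take $r$ singularities as in theorem \ref{t6.2}. Add $y^d+z^d$ to all of
them, with one $d\geq 3$ for which theorem \ref{t7.1} applies to each
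pair. The weights remain pairwise different, and so do the spectra.
\hfill$\Box$

\bigskip
The next corollary rests on two preprints. In \cite{OA26b} two isolated
singularities in $\C^4$ are constructed which have the multiplicities
$4$ and $5$ and isomorphic integral Seifert forms. In \cite{OA26a} the
same is done in a large number of variables, with quasihomogeneous
singularities of multiplicities $2$ and $3$.

\begin{corollary}\label{t7.3}
There are isolated singularities in $\C^6$ with the same Stokes matrices
and the multiplicities $4$ and $5$. There are quasihomogeneous
singularities in the same number of variables with the same Stokes
matrices and the multiplicities $2$ and $3$, hence with different
coranks.
\end{corollary}

{\bf Proof:}
Apply theorem \ref{t7.1} with $d\geq 5$. Adding $y^d+z^d$ does not
change these multiplicities. \hfill$\Box$

\begin{remarks}\label{t7.4}
(i) By theorem \ref{t7.2}, no map from Stokes matrices to spectra gives
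the right answer for all quasihomogeneous singularities.
These are function germs, and they are also tame polynomials and
Landau-Ginzburg models in the sense of \cite{CV93}.
So the claim of Cecotti and Vafa fails. Formula (1.11) in
\cite[Conjecture 1.9]{BH17b} fails for germs and for tame functions,
however the spectrum of a matrix is defined.

\medskip
(ii) The spectrum is constant in $\mu$-constant families \cite{Va82}.
So theorem \ref{t7.2} also shows that arbitrarily many $\mu$-homotopy
classes can share their Coxeter-Dynkin diagrams.
For Seifert forms in place of diagrams, two such classes are given in
\cite[Example 8.6]{FP24}.

\medskip
(iii) Theorem \ref{t7.1} and fact (1) together give an equivalence for
two singularities $f$ and $f'$ in the same number of variables.
The sums $f+g$ and $f'+g$ have the same Stokes matrices for some
singularity $g$ if and only if they have isomorphic Seifert forms for
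some singularity $g$.

\medskip
(iv) We have no useful bounds for $e$ and $d$, and the examples in
theorem \ref{t7.2} have very many variables. The proof does not show
that their central charges differ. It also leaves open what the Stokes
matrices determine in fewer than six variables.
\end{remarks}

\end{document}
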